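# Gaussian transforms and reachable states of the heat equation for $\mathrm L^p$ and bounded controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** The states of the one-dimensional heat equation that can be reached by Dirichlet boundary controls in $\mathrm L^p$ are determined for all $1<p\le\infty$, $p\neq2$. The criterion is explicit in terms of Gaussian contour integrals of the target. These must satisfy a weighted integrability condition if $p<\infty$, and must have bounded mean oscillation if the controls are to be bounded. Sharp regularity thresholds for reachability follow. It is also shown that, in contrast to the known case $p=2$, no condition on the modulus of the target can decide reachability, and that bounded controls cannot be selected by a bounded linear map.

**2020 Subject Classification.** 93B03, 35K05, 44A10, 30H35.

## 1 Introduction

The subject of this paper is the *reachable space* $\mathcal R_p$ of the boundary control system
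$$
y_t=y_{xx}\ \text{ on }(0,T)\times(0,1),\qquad y(t,0)=u_0(t),\quad y(t,1)=u_1(t),\qquad y(0,\cdot)=0. \tag{1}
$$
By this we mean the set of all final states $y(T,\cdot)$ produced by controls $u_0,u_1\in \mathrm L^p(0,T)$.

The problem of describing these states goes back to Fattorini and Russell [6]. Martin, Rosier and Rouchon [13] showed that reachable states extend holomorphically to the square $D$ with diagonal $(0,1)$. Dardé and Ervedoza [3] showed that every function holomorphic near $\overline D$ is reachable. For $p=2$ the remaining gap was narrowed in [9], and $\mathcal R_2$ was identified as a sum of two Bergman spaces on sectors in [11, 14]. Hartmann and Orsoni [10] then proved that $\mathcal R_2$ is the Bergman space $A^2(D)$. A survey is given in [16].

These exact results rest on Plancherel's theorem. To our knowledge, no intrinsic description of $\mathcal R_p$ has been found for any other exponent. This includes $p=\infty$, the class relevant to problems with amplitude constraints. For the half-line, Fardigola and Khalina [5] express reachability by bounded controls through the solvability of a moment problem.

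Here we describe $\mathcal R_p$ for all remaining $p\in(1,\infty]$. The descriptions use the transform
$$
\sigma\mapsto\int_\Gamma e^{\sigma z^2}\varphi(z)\,dz,
$$
where $\Gamma$ is the vertical diagonal of $D$. For $2<p<\infty$, reachability of $\varphi$ amounts to a weighted $\mathrm L^p$ condition on the transforms of $\varphi(z)$ and $\varphi(1-z)$. For $1<p<2$, a similar condition is imposed on a primitive of $\varphi$. For $p=\infty$, four such transforms must belong to BMO.

Several consequences follow. All bounded holomorphic functions on $D$ belong to $\mathcal R_p$ exactly when $p\le4$. Hölder continuity of order $1/2$, and of no smaller order, guarantees that a holomorphic target can be reached by bounded controls. For $p\ne2$, membership in $\mathcal R_p$ is not determined by the size of $|\varphi|$, so $\mathcal R_p$ is not a weighted Bergman or Smirnov space. Finally, the control can be chosen as a bounded linear function of the target if and only if $p<\infty$. The exponent $p=1$ is not treated.

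Section 2 contains the function theory. Section 3 applies it to the system (1).

### 1.1 Notation

All functions are complex-valued. We put
$$
\Delta=\{|\arg z|<\pi/4\},\qquad D=\Delta\cap(1-\Delta),\qquad \Omega=\{x+iy:|x-\tfrac12|+|y|<\tfrac58\}.
$$
The vertices of $D$ are $0$, $1$, $c=(1+i)/2$ and $\bar c$. Note that $c^2=i/2$ and $\overline D\subset\Omega$. The open segment from $\bar c$ to $c$ is denoted by $\Gamma$.

We write $Jf(z)=f(1-z)$. By $\mathcal H$ we denote the set of holomorphic functions on $D$ with $\|f\|_\Gamma=\int_\Gamma|f|\,|dz|<\infty$. By $\mathrm{BMO}_0$ we denote the space of functions in $\mathrm{BMO}(\mathbb R)$ that vanish on $(-\infty,0)$. The BMO seminorm $\|\cdot\|_*$ is a norm on this space, and the John–Nirenberg inequality gives
$$
\frac1R\int_0^R|B|^q\lesssim\|B\|_*^q\qquad(B\in \mathrm{BMO}_0,\ R>0,\ 1\le q<\infty). \tag{2}
$$
The standard facts about BMO used below can be found in [7, Chapter VI]. Constants implied by $\lesssim$ and $\approx$ may depend on exponents and on $T$.

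## 2 Sums of Laplace transforms on the square

For $1<p\le\infty$ and $\theta\in\mathbb R$, let $Y_{p,\theta}$ be the space of functions $g$ on $(1,\infty)$ with
$$
\|g\|_{p,\theta}=\|\sigma^{\theta-1/p}g(\sigma)\|_{\mathrm L^p(1,\infty)}<\infty .
$$
Such functions are extended by zero to $\mathbb R$. For $\varepsilon\in\{0,1\}$, put
$$
E_\varepsilon g(z)=z^\varepsilon\int_1^\infty e^{-\sigma z^2}g(\sigma)\,d\sigma\qquad(z\in\Delta).
$$
We study the spaces
$$
Z^\varepsilon_{p,\theta}=\{E_\varepsilon g+JE_\varepsilon h+r:\ g,h\in Y_{p,\theta},\ r\in \mathrm H^\infty(\Omega)\}
$$
of functions on $D$. The norm is the infimum of $\|g\|_{p,\theta}+\|h\|_{p,\theta}+\|r\|_\infty$ over all representations. These are Banach spaces with continuous point evaluations. Inclusions between such spaces are continuous by the closed graph theorem.

### 2.1 Gaussian transforms and weighted $\mathrm L^p$-spaces

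The representation of an element of $Z^\varepsilon_{p,\theta}$ is far from unique. The following transform singles out a candidate for $g$.

**Definition 2.1.** The *Gaussian transforms* of $f\in\mathcal H$ are
$$
V_\varepsilon f(\sigma)=\frac1{\pi i}\int_\Gamma e^{\sigma z^2}z^{1-\varepsilon}f(z)\,dz\qquad(\sigma\in\mathbb R,\ \varepsilon\in\{0,1\}).
$$

The main result of this subsection says that this candidate always works if $p<\infty$.

**Theorem 2.2.** *Let $1<p<\infty$, $\varepsilon\in\{0,1\}$ and $0<\theta<1-\varepsilon/2$. For a holomorphic function $f$ on $D$, the following are equivalent:*

1. *$f\in Z^\varepsilon_{p,\theta}$.*
2. *$f\in\mathcal H$, and the restrictions of $V_\varepsilon f$ and $V_\varepsilon Jf$ to $(1,\infty)$ belong to $Y_{p,\theta}$.*

*The norm of $f$ in $Z^\varepsilon_{p,\theta}$ is comparable to $\|f\|_\Gamma+\|V_\varepsilon f\|_{p,\theta}+\|V_\varepsilon Jf\|_{p,\theta}$.*

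The sufficiency of the second condition is a consequence of a general inversion formula.

**Proposition 2.3.** *Let $f\in\mathcal H$. Suppose that $\sigma^{-N}V_\varepsilon f$ and $\sigma^{-N}V_\varepsilon Jf$ are integrable on $(1,\infty)$ for some $N$. Then*
$$
f=E_\varepsilon V_\varepsilon f+JE_\varepsilon V_\varepsilon Jf+r\quad\text{on }D,
$$
*where $r\in \mathrm H^\infty(\Omega)$ depends linearly on $f$ and $\|r\|_\infty\lesssim\|f\|_\Gamma$.*

*Proof.* The functions $F_0=E_\varepsilon V_\varepsilon f$ and $F_1=JE_\varepsilon V_\varepsilon Jf$ are holomorphic on $\Delta$ and $1-\Delta$, respectively. Put
$$
\mathcal Cf(z)=\frac1{2\pi i}\int_\Gamma\frac{f(\zeta)}{z-\zeta}\,d\zeta\qquad(z\notin\overline\Gamma).
$$
We have $\operatorname{Re}\zeta^2\le1/4$ on $\Gamma$. For real $z>1/2$, Fubini's theorem therefore gives
$$
z^\varepsilon\int_0^\infty e^{-\sigma z^2}V_\varepsilon f(\sigma)\,d\sigma
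=\frac1{\pi i}\int_\Gamma\frac{z^\varepsilon\zeta^{1-\varepsilon}f(\zeta)}{z^2-\zeta^2}\,d\zeta
=\mathcal Cf(z)-\frac{(-1)^\varepsilon}{2\pi i}\int_\Gamma\frac{f(\zeta)}{z+\zeta}\,d\zeta .
$$
The last integral is holomorphic for $\operatorname{Re}z>-1/2$. The part of the first integral over $(0,1)$ is entire. By the identity theorem,
$$
F_0-r_0=\mathcal Cf\quad\text{on }D\cap\{\operatorname{Re}z>1/2\}, \tag{3}
$$
where $r_0$ is linear in $f$ and $\|r_0\|_{\mathrm H^\infty(\Omega)}\lesssim\|f\|_\Gamma$.

The substitution $\zeta\mapsto1-\zeta$ shows that $J\mathcal CJf=-\mathcal Cf$. Applying (3) to $Jf$, we obtain a function $r_1$ with the same properties such that
$$
F_1-r_1=-\mathcal Cf\quad\text{on }D\cap\{\operatorname{Re}z<1/2\}. \tag{4}
$$
By the jump formula for Cauchy integrals, the right-hand branch of $\mathcal Cf$ continues across $\Gamma$ as $\mathcal Cf+f$. Hence (3) gives $F_0-r_0=\mathcal Cf+f$ on the left half of $D$. Adding (4), we get $f=F_0+F_1-r_0-r_1$ there, and thus on all of $D$. ∎

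For the necessity we need two estimates, both obtained by moving $\Gamma$ into the region $\operatorname{Re}z^2\le0$. For $0<\eta\le1/5$, let $D_\eta\subset\Omega$ be the open octagon formed by attaching to each side of $D$ an isosceles triangle with base angles $\eta$. Put $d(z)=\min(|z-c|,|z-\bar c|)$.

**Lemma 2.4.** *Let $0\le\beta<1$, and let $f$ be holomorphic on $D_\eta$ with $|f|\le d^{-\beta}$. Then $\|f\|_\Gamma\lesssim1$ and*
$$
|V_\varepsilon f(\sigma)|\lesssim\sigma^{\beta-1}+\sigma^{\varepsilon/2-1}\qquad(\sigma\ge1),
$$
*with constants depending only on $\beta$ and $\eta$.*

*Proof.* Since $\beta<1$, the function $f$ is integrable on $\Gamma$. For the same reason, Cauchy's theorem allows us to replace $\Gamma$ by the four sides of $D_{\eta/2}$ that lead from $\bar c$ through $0$ to $c$.

There is a constant $a>0$ such that $\operatorname{Re}z^2\le-a|z|^2$ on the two sides ending at $0$, and $\operatorname{Re}z^2\le-a\,d(z)$ on the other two. Therefore
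$$
|V_\varepsilon f(\sigma)|\lesssim\int_0^\infty s^{1-\varepsilon}e^{-a\sigma s^2}ds+\int_0^\infty s^{-\beta}e^{-a\sigma s}ds,
$$
which is the stated bound. ∎

On $\Gamma$ we have $\operatorname{Re}z^2=\operatorname{Re}(1-z)^2=\frac14-(\operatorname{Im}z)^2$. Thus, for $\theta>0$,
$$
\int_1^\infty\!\int_\Gamma|e^{-\rho z^2}|\,|g(\rho)|\,|dz|\,d\rho\lesssim\int_1^\infty\frac{|g(\rho)|}{\rho}\,d\rho\lesssim\|g\|_{p,\theta}. \tag{5}
$$
It follows that $Z^\varepsilon_{p,\theta}\subset\mathcal H$, with $\|f\|_\Gamma$ bounded by a multiple of the norm of $f$. The estimate (5) also justifies the applications of Fubini's theorem below.

**Lemma 2.5.** *Let $p,\theta,\varepsilon$ be as in Theorem 2.2, or let $(p,\theta,\varepsilon)=(\infty,\frac12,1)$. For every fixed polynomial $q$,*
$$
\|V_\varepsilon(q\,(JE_\varepsilon h+r))\|_{p,\theta}\lesssim\|h\|_{p,\theta}+\|r\|_{\mathrm H^\infty(\Omega)} .
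$$

*Proof.* The function $\sigma^{\varepsilon/2-1}$ belongs to $Y_{p,\theta}$, so Lemma 2.4 with $\beta=0$ takes care of $r$. The other term equals $\int_1^\infty K(\sigma,\rho)h(\rho)\,d\rho$, where
$$
K(\sigma,\rho)=\frac1{\pi i}\int_\Gamma q(z)z^{1-\varepsilon}(1-z)^\varepsilon e^{\sigma z^2-\rho(1-z)^2}dz .
$$
Replace $\Gamma$ by the polygon with vertices $\bar c,-i/2,i/2,c$.

- If $z=c-s$ or $z=\bar c-s$ with $0\le s\le\frac12$, then $\operatorname{Re}z^2\le-s/2$ and $\operatorname{Re}(1-z)^2\ge s$.
- If $z=iy$ with $|y|\le\frac12$, then $z^2=-y^2$ and $\operatorname{Re}(1-z)^2\ge\frac34$.

Consequently,
$$
|K(\sigma,\rho)|\lesssim\frac1{\sigma+\rho}+\sigma^{\varepsilon/2-1}e^{-3\rho/4}\qquad(\sigma,\rho\ge1). \tag{6}
$$
The second kernel defines a bounded rank-one operator on $Y_{p,\theta}$. For the first, substitute $\rho=\lambda\sigma$ and use Minkowski's inequality. This bounds its norm by $\int_0^\infty\lambda^{-\theta}(1+\lambda)^{-1}d\lambda<\infty$. ∎

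*Proof of Theorem 2.2.* Proposition 2.3 shows that the second condition implies the first, with the corresponding norm estimate.

Conversely, let $f=E_\varepsilon g+JE_\varepsilon h+r$. We have
$$
\frac1{\pi i}\int_\Gamma ze^{xz^2}dz=\frac{\sin(x/2)}{\pi x}=:S(x), \tag{7}
$$
and hence $V_\varepsilon E_\varepsilon g=S*g$. Convolution with $S$ is a linear combination of two modulated Hilbert transforms. The Hilbert transform is bounded on $\mathrm L^p(\mathbb R,|\sigma|^\gamma d\sigma)$ for $-1<\gamma<p-1$, see [8]. The value $\gamma=\theta p-1$ lies in this range, so $\|S*g\|_{p,\theta}\lesssim\|g\|_{p,\theta}$.

Together with (5) and Lemma 2.5, this bounds $\|f\|_\Gamma$ and $\|V_\varepsilon f\|_{p,\theta}$. The same applies to $Jf$, because $J$ is an isometry of $Z^\varepsilon_{p,\theta}$. ∎

### 2.2 Gaussian transforms and bounded mean oscillation

Convolution with $S$ is unbounded on $\mathrm L^\infty$, because its Fourier multiplier has two jumps. These correspond to the vertices $c$ and $\bar c$. We treat the jumps separately, as is done in Rochberg's study of Hankel operators on the Paley–Wiener space [15]. In our setting they can be separated by polynomials.

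**Definition 2.6.** Let $q_\pm(z)=\frac12\mp iz^2$. For $f\in\mathcal H$, put
$$
B_\pm f(\sigma)=\sigma^{1/2}e^{\mp i\sigma/2}\,V_1(q_\pm f)(\sigma)\quad(\sigma>0),\qquad B_\pm f(\sigma)=0\quad(\sigma\le0).
$$

Since $q_++q_-=1$,
$$
V_1f(\sigma)=\sigma^{-1/2}\big(e^{i\sigma/2}B_+f(\sigma)+e^{-i\sigma/2}B_-f(\sigma)\big)\qquad(\sigma>0). \tag{8}
$$

**Theorem 2.7.** *A holomorphic function $f$ on $D$ belongs to $Z^1_{\infty,1/2}$ if and only if $f\in\mathcal H$ and the four functions $B_\pm f$, $B_\pm Jf$ belong to $\mathrm{BMO}_0$. Its norm is comparable to*
$$
\|f\|_\Gamma+\sum_\pm\big(\|B_\pm f\|_*+\|B_\pm Jf\|_*\big).
$$

Each implication requires a lemma. Put
$$
\kappa(x)=\frac1{2\pi}\int_0^1(1-\lambda)e^{-ix\lambda}d\lambda=\frac1{2\pi ix}+\frac{1-e^{-ix}}{2\pi x^2}.
$$
The substitution $z^2=i(\frac12-\lambda)$ gives $\frac1{\pi i}\int_\Gamma zq_+(z)e^{xz^2}dz=e^{ix/2}\kappa(x)$. The integral with $q_-$ is the complex conjugate of this. Hence, for $g\in Y_{\infty,1/2}$,
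$$
B_\pm E_1g(\sigma)=\sigma^{1/2}\int_1^\infty\kappa(\pm(\sigma-\rho))\,e^{\mp i\rho/2}g(\rho)\,d\rho\qquad(\sigma>0). \tag{9}
$$

**Lemma 2.8.** *If $g\in Y_{\infty,1/2}$, then $\|B_\pm E_1g\|_*\lesssim\|g\|_{\infty,1/2}$.*

*Proof.* By conjugation it suffices to consider $B=B_+E_1g$. Put $v(\rho)=\rho^{1/2}e^{-i\rho/2}g(\rho)$ and assume $|v|\le1$.

The kernel $\kappa$ has bounded Fourier transform and satisfies $|\kappa(x)|\lesssim(1+|x|)^{-1}$ and $|\kappa'(x)|\lesssim(1+|x|)^{-2}$. It is therefore a Calderón–Zygmund kernel. For $R>0$ and $v_R=v\chi_{[R/2,8R]}$, it follows that
$$
\|\kappa*v_R\|_*\lesssim1,\qquad\|\kappa*v_R\|_{\mathrm L^2}\lesssim R^{1/2}.
$$
Let $\sigma\in[R,4R]$. The contribution of $\rho\notin[R/2,8R]$ to (9) is at most a constant times
$$
\sigma^{1/2}\int_0^\infty\frac{d\rho}{\rho^{1/2}(\sigma+\rho)}=\pi .
$$
For the remaining $\rho$ we have $|(\sigma/\rho)^{1/2}-1|\,|\kappa(\sigma-\rho)|\lesssim1/R$. Thus $B=\kappa*v_R+O(1)$ on $[R,4R]$, uniformly in $R$.

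This bounds the mean oscillation of $B$ on all intervals $(a,b)$ with $0<b\le4a$. It also gives $\int_R^{4R}|B|\lesssim R$, and so $\int_0^b|B|\lesssim b$. Any other interval $(a,b)$ with $b>0$ has length at least $3b/4$, so the mean of $|B|$ over it is bounded. ∎

The next lemma is the key step. It shows that a coefficient in BMO, placed at the frequency of a vertex, can be traded for bounded coefficients once both sectors $\Delta$ and $1-\Delta$ are used.

**Lemma 2.9.** *If $B\in \mathrm{BMO}_0$, then $E_1(\sigma^{-1/2}e^{\pm i\sigma/2}B)\in Z^1_{\infty,1/2}$, with norm $\lesssim\|B\|_*$.*

*Proof.* The space $Z^1_{\infty,1/2}$ is invariant under $f\mapsto\overline{f(\bar z)}$. We may therefore take the upper sign, and we assume $\|B\|_*=1$.

**Step 1: splitting $B$.** By Fefferman's theorem, $B=b+n$, where $\|b\|_{\mathrm L^\infty(\mathbb R)}\lesssim1$ and the Poisson extension of $n$ to the upper half-plane is holomorphic. We claim that
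$$
|n(w)|\lesssim1+\log\frac{|w|}{\operatorname{Im}w}\qquad(\operatorname{Im}w>0). \tag{10}
$$
The Poisson integral of $B$ at $w$ differs by $O(1)$ from the mean of $B$ over the interval with centre $\operatorname{Re}w$ and length $\operatorname{Im}w$. This mean differs by $O(1+\log(|w|/\operatorname{Im}w))$ from the mean over $(-2|w|,2|w|)$, which is bounded by (2). This proves (10). By (2), we also have $\|n\|_{\mathrm L^3(\nu)}\lesssim1$, where $d\nu=d\sigma/(1+\sigma^2)$.

The contribution of $b$ lies in $E_1Y_{\infty,1/2}$. The contribution of $n$ is $f(z)=zN(z^2-i/2)$, where
$$
N(s)=\int_0^\infty e^{-\sigma s}\sigma^{-1/2}n(\sigma)\,d\sigma\qquad(\operatorname{Re}s>0),
$$
apart from an integral over $(0,1)$, which has bounded norm in $\mathrm H^\infty(\Omega)$.

**Step 2: continuing $N$.** For $s>0$ we claim that
$$
N(s)=\int_0^{e^{i\pi/4}\infty}e^{-ws}w^{-1/2}n(w)\,dw. \tag{11}
$$
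With $n(\cdot+i\delta)$, $\delta>0$, in place of $n$ on both sides, this follows from Cauchy's theorem and (10). Now let $\delta\to0$. On the ray, (10) permits dominated convergence. On the real axis, the Poisson means $n(\cdot+i\delta)$ converge to $n$ in $\mathrm L^3(\nu)$, while $(1+\sigma^2)\sigma^{-1/2}e^{-\sigma s}\chi_{(0,\infty)}$ lies in $\mathrm L^{3/2}(\nu)$. This proves (11).

Since $n$ is bounded on the ray, (11) continues $N$ holomorphically to $-3\pi/4<\arg s<\pi/4$, and
$$
|N(s)|\lesssim|s|^{-1/2}\qquad(-5\pi/8\le\arg s\le\pi/8). \tag{12}
$$

**Step 3: conclusion.** The map $z\mapsto z^2-i/2$ sends $\overline D\setminus\{c\}$ into $\{s\ne0:-\pi/2\le\arg s\le0\}$, and it has a simple zero at $c$. For a sufficiently small absolute constant $\eta$, it therefore sends $D_\eta$ into the sector in (12), with $|z^2-i/2|\approx|z-c|$.

Thus $f$ is holomorphic on $D_\eta$ and $|f|\lesssim d^{-1/2}$. By Lemma 2.4, both $V_1f$ and $V_1Jf$ are $O(\sigma^{-1/2})$. Proposition 2.3 now shows that $f\in Z^1_{\infty,1/2}$, with bounded norm. ∎

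*Proof of Theorem 2.7.* Let $f=E_1g+JE_1h+r$. Then $f\in\mathcal H$ by (5). The functions $B_\pm(JE_1h+r)$ are bounded on $(1,\infty)$ by Lemma 2.5, and on $(0,1]$ by (5). Lemma 2.8 then gives $B_\pm f\in \mathrm{BMO}_0$, with the required estimate. The same holds for $Jf$.

Conversely, suppose that $f\in\mathcal H$ and that the four functions lie in $\mathrm{BMO}_0$. By (2) and (8), Proposition 2.3 applies. By (8) and Lemma 2.9, each term of the resulting decomposition belongs to $Z^1_{\infty,1/2}$, with the required estimate. ∎

## 3 Reachable states

We now return to (1), with $T>0$ fixed. Let
$$
k(t,z)=\frac{z}{2\sqrt\pi\,t^{3/2}}e^{-z^2/4t}.
$$
The method of images (see [2, 9]) gives the final state as
$$
\Theta(u_0,u_1)(x)=\sum_{m\in\mathbb Z}\int_0^T\big[k(t,x+2m)u_0(T-t)+k(t,1-x+2m)u_1(T-t)\big]dt \tag{13}
$$
for $0<x<1$. Thus $\mathcal R_p=\Theta(\mathrm L^p(0,T)^2)$. We give this space the quotient norm, which measures the least cost of reaching a state.

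### 3.1 Characterization of the reachable space

The only controllability result that we use is [3, Theorem 1.1]. It states that if $0<L<L_0$, then every function holomorphic on $\{x+iy:|x|+|y|<L_0\}$ is reachable on $(-L,L)$, from zero and in any positive time, by $\mathrm L^2$ Dirichlet controls at both ends.

**Lemma 3.1.** *Let $\Omega'$ be an open neighbourhood of $\overline D$. There is a bounded linear map $\Lambda\colon \mathrm H^\infty(\Omega')\to \mathrm L^\infty(0,T)^2$ such that $\Theta\Lambda r=r$ on $(0,1)$.*

*Proof.* For small $\delta>0$, the cited theorem shows that every $r\in \mathrm H^\infty(\Omega')$ is reachable on $(-\delta,1+\delta)$. The control of least $\mathrm L^2$-norm depends linearly on $r$, and boundedly by the closed graph theorem.

Apply the Cauchy–Schwarz inequality in the analogue of (13) for the larger interval. It shows that the corresponding solution is continuous on $[0,T]\times[0,1]$, vanishes at $t=0$, and is bounded there by a multiple of $\|r\|_\infty$. Let $\Lambda r$ be its pair of traces at $x=0$ and $x=1$. Uniqueness for (1) gives $\Theta\Lambda r=r$. ∎

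The link with Section 2 is the following proposition. The substitution in its proof is the one used for $p=2$ in [1, 9, 14].

**Proposition 3.2.** *For $1<p\le\infty$ we have $\mathcal R_p=Z^1_{p,1/2-1/p}$. A holomorphic function on $D$ belongs to this space if and only if its primitives belong to $Z^0_{p,3/2-1/p}$.*

*Proof.* For $z\in\Omega$ and $m\ne0$ we have $\operatorname{Re}(z+2m)^2\ge m^2/2$. Hence the terms of (13) with $m\neq0$ define a bounded operator into $\mathrm H^\infty(\Omega)$. In the term $m=0$, substitute $\sigma=1/(4t)$ to obtain
$$
\int_0^Tk(t,z)u_0(T-t)\,dt=z\int_{1/4T}^\infty e^{-\sigma z^2}g(\sigma)\,d\sigma,\qquad g(\sigma)=\frac{u_0(T-\frac1{4\sigma})}{\sqrt{\pi\sigma}} .
$$
The norm of $u_0$ in $\mathrm L^p(0,T)$ is a constant multiple of the norm of $\sigma^{1/2-2/p}g$ in $\mathrm L^p(1/4T,\infty)$. Changing the lower limit of integration to $1$ only adds an entire function. The control $u_1$ is treated in the same way. This gives $\mathcal R_p\subset Z^1_{p,1/2-1/p}$.

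Reading the substitution backwards, we can reach any $E_1g+JE_1h$ up to an element of $\mathrm H^\infty(\Omega)$. Lemma 3.1 then gives the reverse inclusion.

The statement about primitives follows from the identity $(E_0g)'=-2E_1(\sigma g)$. Here Lemma 3.1 is applied to derivatives of functions in $\mathrm H^\infty(\Omega)$, which are bounded on a smaller neighbourhood of $\overline D$. ∎

Recall that $\mathcal R_2=A^2(D)$ by [10]. The other exponents are covered by our main result.

**Theorem 3.3.** *Let $1<p\le\infty$ and $p\ne2$. Every element of $\mathcal R_p$ extends holomorphically to $D$. For a holomorphic function $\varphi$ on $D$, the following hold, whatever the value of $T$.*

1. *If $2<p<\infty$, then $\varphi\in\mathcal R_p$ if and only if $\varphi$ is integrable on $\Gamma$ and*
$$
\int_1^\infty\Big|\int_\Gamma e^{\sigma z^2}f(z)\,dz\Big|^p\sigma^{p/2-2}\,d\sigma<\infty\qquad\text{for }f=\varphi\text{ and }f=J\varphi .
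$$

2. *If $1<p<2$ and $\psi(z)=\int_{1/2}^z\varphi$, then $\varphi\in\mathcal R_p$ if and only if $\psi$ is integrable on $\Gamma$ and*
$$
\int_1^\infty\Big|\int_\Gamma e^{\sigma z^2}zf(z)\,dz\Big|^p\sigma^{3p/2-2}\,d\sigma<\infty\qquad\text{for }f=\psi\text{ and }f=J\psi .
$$

3. *We have $\varphi\in\mathcal R_\infty$ if and only if $\varphi$ is integrable on $\Gamma$ and the four functions*
$$
\sigma\mapsto\sqrt{\max(\sigma,0)}\int_\Gamma(1\mp2iz^2)\,e^{\sigma(z^2\mp i/2)}f(z)\,dz,\qquad f\in\{\varphi,J\varphi\},
$$
*belong to $\mathrm{BMO}(\mathbb R)$.*

*In each case, the sum of the norms that occur is comparable to $\|\varphi\|_{\mathcal R_p}$.*

*Proof.* By Proposition 3.2, the first part is Theorem 2.2 with $\varepsilon=1$ and $\theta=\frac12-\frac1p\in(0,\frac12)$. The second is the same theorem with $\varepsilon=0$ and $\theta=\frac32-\frac1p\in(\frac12,1)$. The third is Theorem 2.7. ∎

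### 3.2 Regularity and size of reachable states

For $0<\alpha<1$, let $\mathcal A^\alpha$ be the space of holomorphic functions on $D$ that are Hölder continuous of order $\alpha$ on $\overline D$.

**Theorem 3.4.** *Let $1<p\le\infty$ and $0<\alpha<1$.*

1. *$\mathrm H^\infty(D)\subset\mathcal R_p$ if and only if $p\le4$.*
2. *For $4<p<\infty$, we have $\mathcal A^\alpha\subset\mathcal R_p$ if and only if $\alpha>\frac12-\frac2p$.*
3. *$\mathcal A^\alpha\subset\mathcal R_\infty$ if and only if $\alpha\ge\frac12$.*

*Proof.* Let $\varphi\in \mathrm H^\infty(D)$. Moving $\Gamma$ to the two left sides of $D$ gives
$$
V_1\varphi(\sigma)=\frac1{2\pi}\int_{\mathbb R}e^{i\sigma\tau}m(\tau)\,d\tau,\qquad m(\tau)=\frac{\varphi(\sqrt{i\tau})}{\sqrt{i\tau}}\,\chi_{(-1/2,1/2)}(\tau).
$$
Since $m\in \mathrm L^{4/3}$, the Hausdorff–Young inequality gives $V_1\varphi\in \mathrm L^4$. The same holds for $J\varphi$. Thus $\varphi\in\mathcal R_4$, and $\mathcal R_4\subset\mathcal R_p$ for $p\le4$.

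Next let $4<p\le\infty$ and $\varphi\in\mathcal A^\alpha$, with $\alpha$ in the stated range. We may assume $\alpha\le\frac12$. For small $h>0$ and $2h<|\tau|<\frac12-h$,
$$
|m(\tau+h)-m(\tau)|\lesssim h|\tau|^{-3/2}+h^\alpha|\tau|^{-(1+\alpha)/2}.
$$
For the remaining $\tau$ we use $|m(\tau)|\lesssim|\tau|^{-1/2}$. The conjugate exponent satisfies $(1+\alpha)p'<2$, so
$$
\|m(\cdot+h)-m\|_{\mathrm L^{p'}}\lesssim h^\beta,\qquad\beta=\min(\alpha,\tfrac12-\tfrac1p).
$$
Take $h=1/R$ and apply the Hausdorff–Young inequality to this difference. We obtain $\|V_1\varphi\|_{\mathrm L^p(R,2R)}\lesssim R^{-\beta}$ for large $R$. Now $\beta>\frac12-\frac2p$ if $p<\infty$, and $\beta=\frac12$ if $p=\infty$. Hence $V_1\varphi\in Y_{p,1/2-1/p}$, and likewise for $J\varphi$. Propositions 2.3 and 3.2 give $\varphi\in\mathcal R_p$.

For the converse statements, consider
$$
\varphi(z)=z\sum_{j\ge1}2^{-j\alpha}e^{-2^jz^2}.
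$$
This function lies in $\mathcal A^\alpha$, by the usual estimate for Weierstrass series. By (7),
$$
V_1\varphi(\sigma)=\sum_j2^{-j\alpha}S(\sigma-2^j).
$$
On $[2^j,2^j+1]$, the terms other than the $j$-th sum to $O(2^{-j})$. Thus $|V_1\varphi|\gtrsim2^{-j\alpha}$ on this interval for large $j$.

If $4<p<\infty$ and $\alpha\le\frac12-\frac2p$, the integral in Theorem 3.3(1) diverges. If $p=\infty$ and $\alpha<\frac12$, then by (8) the integral of $|B_+\varphi|+|B_-\varphi|$ over $[2^j,2^j+1]$ grows exponentially in $j$. For BMO functions it would be $O(j)$. So $\varphi\notin\mathcal R_p$ in both cases. Choosing $\alpha$ small also completes the proof of the first part. ∎

Replacing the Bergman space by another space defined through $|\varphi|$ cannot give a description of $\mathcal R_p$.

**Theorem 3.5.** *Let $1<p\le\infty$ and $p\neq2$. There are holomorphic functions $\varphi\in\mathcal R_p$ and $\tilde\varphi\notin\mathcal R_p$ such that $|\varphi|\le|\tilde\varphi|\le3|\varphi|$ on $D$.*

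*Proof.* Suppose not. Then $(2+m)\varphi\in\mathcal R_p$ whenever $\varphi\in\mathcal R_p$ and $\|m\|_{\mathrm H^\infty(D)}\le1$. So $\mathcal R_p$ is invariant under multiplication by $\mathrm H^\infty(D)$. For $p=\infty$ this contradicts Theorem 3.4, because $1\in\mathcal R_\infty$.

Let $p<\infty$. The closed graph theorem and the uniform boundedness principle give
$$
\|m\varphi\|_{\mathcal R_p}\lesssim\|m\|_\infty\|\varphi\|_{\mathcal R_p}. \tag{14}
$$
For a nonzero polynomial $P(w)=\sum p_jw^j$ and large $a$, put
$$
\varphi_{a,P}(z)=ze^{-az^2}P(e^{-2\pi z^2}).
$$
We claim that, with constants independent of $P$,
$$
\|\varphi_{a,P}\|_{\mathcal R_p}\approx a^{1/2-2/p}\|(p_j)\|_{\ell^p}\qquad\text{for }a\ge a_0(P). \tag{15}
$$

Let $\varepsilon$ and $\theta$ be as in the proof of Theorem 3.3, and put $f=z^\varepsilon\sum p_je^{-(a+2\pi j)z^2}$. By (7), $V_\varepsilon f=F(\cdot-a)$, where $F=\sum p_jS(\cdot-2\pi j)$. Since $F(x)=O((1+|x|)^{-1})$ and $0<\theta<1$,
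$$
a^{1/p-\theta}\|V_\varepsilon f\|_{p,\theta}\to\|F\|_{\mathrm L^p(\mathbb R)}\qquad(a\to\infty).
$$
The limit is comparable to $\|(p_j)\|_{\ell^p}$ by the Plancherel–Pólya theorem [12]. The estimates leading to (5) and (6) give $\|f\|_\Gamma+\|V_\varepsilon Jf\|_{p,\theta}=O(a^{\theta-1})$, which is of smaller order. For $p>2$ we have $f=\varphi_{a,P}$, so (15) follows from Theorem 3.3.

For $p<2$, the primitive of $\varphi_{a,P}$ has the form of $f$, up to a constant of size $O(e^{-a/4})$. Its coefficients are
$$
-\frac{p_j}{2(a+2\pi j)}=-\frac{p_j+o(1)}{2a}.
$$
This gives (15) again.

Apply (14) and (15) with $m=Q(e^{-2\pi z^2})$, where $Q$ is a polynomial. It follows that convolution with the coefficients of $Q$ has norm $\lesssim\max_{|w|=1}|Q(w)|$ on $\ell^p(\mathbb Z)$. By duality, the same holds on $\ell^{p'}(\mathbb Z)$. For a Rudin–Shapiro polynomial with $N$ coefficients $\pm1$, this yields $N^{1/\min(p,p')}\lesssim N^{1/2}$, which is false. ∎

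### 3.3 Linear selection of controls

The construction in Lemma 2.9 is nonlinear, since it uses Fefferman's decomposition. This cannot be avoided.

**Theorem 3.6.** *Let $1<p\le\infty$. The map $\Theta\colon \mathrm L^p(0,T)^2\to\mathcal R_p$ has a bounded linear right inverse if and only if $p<\infty$.*

*Proof.* For $p=2$, take the control of least norm. For the other finite $p$, Theorem 2.2 shows that the decomposition in Proposition 2.3 is bounded and linear. We apply it to $\varphi$ if $p>2$, and to its primitive if $p<2$. Controls are then obtained from this decomposition by the bounded linear operations in Lemma 3.1 and Proposition 3.2.

Now let $p=\infty$. Fix $n\in\mathbb N$ and a function $\chi\in C_c^\infty(1,2)$ with $\int\chi=1$. Put $\lambda_j=2^{-j}$, and let $a$ be a large multiple of $2^{n+1}\pi$. For $x\in\ell^2_n$, let
$$
t_x(\sigma)=\sum_{j=1}^nx_je^{-i\lambda_j\sigma}.
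$$
Since this sum is lacunary, $\|t_x\|_*\lesssim\|x\|_2$.

The same bound holds for $\chi(\sigma/a)t_x(\sigma)$ once $a$ is large in terms of $n$. Indeed, on intervals of length at most $\sqrt a$, the first factor varies by $O(a^{-1/2})$, while $|t_x|\le\sqrt n\,\|x\|_2$. On longer intervals, the mean of $|t_x|^2$ is $O(\|x\|_2^2)$ by periodicity.

Define $A\colon\ell^2_n\to\mathcal R_\infty$ and $Q\colon\mathcal R_\infty\to\ell^2_n$ by
$$
Ax=E_1\big(\sigma^{-1/2}e^{i\sigma/2}\chi(\sigma/a)t_x(\sigma)\big),\qquad (Q\varphi)_j=\frac1a\int_a^{2a}B_+\varphi(\sigma)e^{i\lambda_j\sigma}d\sigma .
$$
Their norms are bounded independently of $n$. For $A$ this is Lemma 2.9. For $Q$ it follows from Bessel's inequality, (2) and Theorem 2.7.

Let $\mu(\lambda)=1-\lambda$ on $(0,1)$ and $\mu=0$ elsewhere. Write $s^{-1/2}\chi(s)=\int\omega(\xi)e^{-i\xi s}d\xi$ with a Schwartz function $\omega$. By (9) and the definition of $\kappa$,
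$$
B_+Ae_j(\sigma)=(\sigma/a)^{1/2}e^{-i\lambda_j\sigma}\int\omega(\xi)\,\mu(\lambda_j+\xi/a)\,e^{-i\xi\sigma/a}d\xi .
$$
Since $\mu$ is bounded and continuous at $\lambda_j$, the diagonal entry $(QAe_j)_j$ tends to $1-\lambda_j\ge\frac12$ as $a\to\infty$. For large $a$, the Hilbert–Schmidt norm of $QA$ is therefore at least $\sqrt n/4$.

Suppose that $\Lambda$ were a bounded linear right inverse of $\Theta$. Then $QA=(Q\Theta)(\Lambda A)$ would factor through an $\mathrm L^\infty$-space. By the little Grothendieck theorem [4], the Hilbert–Schmidt norm of such an operator is at most an absolute constant times the product of the norms of the two factors. This bound is independent of $n$, a contradiction. ∎

**Remark 3.7.**

1. In Theorem 3.3(3), BMO cannot be replaced by $\mathrm L^\infty$. Otherwise (8), Proposition 2.3 and the closed graph theorem would give a bounded linear right inverse of $\Theta$.

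2. The reachable space is the same for every initial state in $\mathrm L^2(0,1)$. The free evolution at time $T$ is an entire function, so it belongs to $\mathcal R_p$ by Lemma 3.1.

3. Theorem 3.3 also covers a single control. A state $\varphi$ is reachable with $u_1=0$ if and only if its odd extension about $x=1$ is reachable on $(0,2)$ with two controls. To see this, replace a solution $y$ on $(0,2)$ by $\frac12(y(t,x)-y(t,2-x))$. A dilation then reduces the question to the interval $(0,1)$.

## References

[1] H. Aikawa, N. Hayashi and S. Saitoh. The Bergman space on a sector and the heat equation. *Complex Variables Theory Appl.* 15 (1990).

[2] J. R. Cannon. *The One-Dimensional Heat Equation.* Addison-Wesley, 1984.

[3] J. Dardé and S. Ervedoza. On the reachable set for the one-dimensional heat equation. *SIAM J. Control Optim.* 56 (2018), 1692–1715.

[4] J. Diestel, H. Jarchow and A. Tonge. *Absolutely Summing Operators.* Cambridge University Press, 1995.

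[5] L. Fardigola and K. Khalina. Reachability and controllability problems for the heat equation on a half-axis. arXiv:1812.11208.

[6] H. O. Fattorini and D. L. Russell. Exact controllability theorems for linear parabolic equations in one space dimension. *Arch. Rational Mech. Anal.* 43 (1971), 272–292.

[7] J. B. Garnett. *Bounded Analytic Functions.* Revised first edition, Springer, 2007.

[8] R. Hunt, B. Muckenhoupt and R. Wheeden. Weighted norm inequalities for the conjugate function and Hilbert transform. *Trans. Amer. Math. Soc.* 176 (1973), 227–251.

[9] A. Hartmann, K. Kellay and M. Tucsnak. From the reachable space of the heat equation to Hilbert spaces of holomorphic functions. *J. Eur. Math. Soc.* 22 (2020).

[10] A. Hartmann and M.-A. Orsoni. Separation of singularities for the Bergman space and application to control theory. *J. Math. Pures Appl.* 150 (2021). arXiv:2104.05268.

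[11] K. Kellay, T. Normand and M. Tucsnak. Sharp reachability results for the heat equation in one space dimension. *Anal. PDE* 15 (2022), no. 4.

[12] B. Ya. Levin. *Lectures on Entire Functions.* American Mathematical Society, 1996.

[13] P. Martin, L. Rosier and P. Rouchon. On the reachable states for the boundary control of the heat equation. *Appl. Math. Res. Express* (2016). arXiv:1509.09072.

[14] M.-A. Orsoni. Reachable states and holomorphic function spaces for the 1-D heat equation. *J. Funct. Anal.* 280 (2021). arXiv:1909.01644.

[15] R. Rochberg. Toeplitz and Hankel operators on the Paley–Wiener space. *Integral Equations Operator Theory* 10 (1987), 187–235.

[16] M. Tucsnak. Reachable states for infinite-dimensional linear systems: old and new. *Proc. Int. Cong. Math. 2022*, Vol. 7, 5374–5395.
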